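\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}

\newcommand{\na}[1]{\|#1\|_{+}}
\newcommand{\nm}[1]{\|#1\|_{\times}}

\title{A short proof of the many-fold low-energy decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Mudgal's theorem that every finite set of integers is the disjoint union of a set with small many-fold additive energy and a set with small many-fold multiplicative energy, with a power saving that tends to infinity. The decomposition comes from a direct induction on $p$-adic valuations. Neither the Balog--Szemer\'edi--Gowers theorem nor any sumset estimate is used. The argument has explicit constants, and it also recovers the power saving of order $\log s/\log\log s$ for $s$-fold energies.
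\end{abstract}

\maketitle

\section{Introduction}

The sum-product problem of Erd\H{o}s and Szemer\'edi \cite{ES} asks how far a finite set of integers can be additively and multiplicatively structured at once. This paper concerns the form of the problem in which structure is measured by counting solutions to equations. For a natural number $s$ and a finite set $A \subseteq \mathbb{Z}$, the relevant counts are the energies
\begin{align*}
E_s(A) &= |\{(a_1,\dots,a_{2s}) \in A^{2s} \ | \ a_1+\dots+a_s = a_{s+1}+\dots+a_{2s}\}|,\\
M_s(A) &= |\{(a_1,\dots,a_{2s}) \in A^{2s} \ | \ a_1\cdots a_s = a_{s+1}\cdots a_{2s}\}|.
\end{align*}

Both energies have order $|A|^{2s-1}$ when $A$ is the union of an arithmetic and a geometric progression of the same length. Balog and Wooley \cite{BW} showed that one can nevertheless split any $A$ into two parts, with a power saving over this bound for the additive energy of one part and for the multiplicative energy of the other. They speculated that the saving should be unbounded as $s \to \infty$. The corresponding statement for sumsets and product sets is a theorem of Bourgain and Chang \cite{BC}, later simplified and sharpened by P\'alv\"olgyi and Zhelezov \cite{PZ}. The statement for energies was proved by Mudgal \cite[Theorem 1.2]{Mu1}, in the following form.

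\begin{theorem}\label{old}
Let $k \geq 1$ be real, let $q \geq 2$ be an even integer, and put
\[ \Lambda = 6+25\log_2 q \quad \text{and} \quad s = 2^{5+(1+120\cdot 2^{\lceil 600qk\Lambda\rceil})(\lceil \log_2 k\rceil+1)}. \]
Then any finite, non-empty set $A \subseteq \mathbb{Z}$ has a partition $A = B \cup C$ with
\[ E_{q/2}(B) \ll_{k,q} |B|^{q-q/5} \quad \text{and} \quad M_s(C) \ll_s |C|^{2s-k}. \]
\end{theorem}

Our aim is to give an elementary proof of this theorem. We obtain it as a special case of the next result, which shows that any $s \geq q^{107k}$ will do.

\begin{theorem}\label{main}
Let $q, s \geq 2$ be integers with $q$ even, let $0 < \epsilon \leq 1/2$, and put
\[ \eta = \frac{\epsilon \log s}{32 \log q}. \]
Then any finite set $A \subseteq \mathbb{Z}$ has a partition $A = B \cup C$ with
\[ E_{q/2}(B) \leq 4^q |B|^{q/2+\epsilon q} \quad \text{and} \quad M_s(C) \leq 4^s |C|^{2s-\eta}. \]
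\end{theorem}

Choosing $q$ of size about $\log s$ gives a statement with the same number of variables in both energies.

\begin{Corollary}\label{cor}
For all sufficiently large $s$, any finite set $A \subseteq \mathbb{Z}$ has a partition $A = B \cup C$ with
\[ E_s(B) \ll_s |B|^{2s-\eta_s} \quad \text{and} \quad M_s(C) \ll_s |C|^{2s-\eta_s}, \]
where $\eta_s \gg \log s/\log\log s$.
\end{Corollary}

The exponent in Corollary \ref{cor} is not new. Theorem \ref{old} yields $\eta_s \gg (\log\log s)^{1/2-o(1)}$, which Shkredov \cite{Sh} raised to $(\log s)^{1/2-o(1)}$. Mudgal \cite{Mu2} then reached $\log s/\log\log s$, as part of a more general theorem on polynomial images of $B$ that we do not consider. Our contribution is the proof.

The arguments in \cite{Mu1} and \cite{Mu2} pass from energies to product sets and back again. They first use an $s$-fold Balog--Szemer\'edi--Gowers theorem, derived in \cite{Mu1} from the usual one and the Pl\"unnecke--Ruzsa inequality, to turn a large multiplicative energy into slow growth of product sets. They then apply results from \cite{PZ} to find a large subset with small additive energy. Those results rest in turn on a combinatorial lemma about trees and on a sumset inequality for subsets of quasicubes \cite{GMRSZ, MRSZ}. Finally, such subsets are removed one after another.

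We work with energies throughout, and need only orthogonality, convexity, H\"older's inequality and Stirling's formula. When a set is split according to the exponent of a prime, there is square-root cancellation between the pieces on the additive side, up to a factor depending on $q$. On the multiplicative side there is a gain over the triangle inequality, which grows with $s$. Proposition \ref{key} carries a parameter that trades the loss against the gain, and this allows $B$ and $C$ to be built together in one induction.

Several of the ingredients come from earlier work. The additive estimate, Lemma \ref{chang}, is due to Chang \cite{Ch}. The idea of splitting recursively by valuations, and of playing Chang's lemma against two-way branching, is that of P\'alv\"olgyi and Zhelezov \cite{PZ}. Lemma \ref{binom} is a weak form of the inequality used to bound energies of subsets of $\{0,1\}^d$. Its sharp form is due to Kane and Tao \cite{KT} for $s=2$, to de Dios Pont, Greenfeld, Ivanisvili and Madrid \cite{DGIM} for $s \leq 10$, and to Kova\v{c} \cite{Ko} in general. The computation \eqref{twopoint} follows the inductive step in \cite{DGIM}. We prove everything that we need from these papers.

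The paper is organised as follows. In \S2 we estimate the two energies of a set that has been split by one prime. The induction is carried out in \S3, and the three results above are deduced in \S4.

\medskip
\textbf{Notation.} We write $X \ll_z Y$, or $Y \gg_z X$, if $|X| \leq c_z Y$ for a constant $c_z$ depending only on $z$. Logarithms are natural unless a base is shown, and $e(\alpha) = e^{2\pi i\alpha}$. The exponent of a prime $p$ in a non-zero integer $a$ is $\nu_p(a)$. The parts of a partition are allowed to be empty.

\section{Preliminaries}

Fix integers $q,s \geq 2$ with $q$ even, and write
\[ \theta = \frac{\log s}{8s} \quad \text{and} \quad L = 4\log q, \]
so that $0 < \theta < 1/2 < L$. For a finite set $X \subseteq \mathbb{Z}$, let
\[ f_X(\alpha) = \sum_{a \in X} e(a\alpha) \quad \text{and} \quad \na{X} = \|f_X\|_{L^q([0,1])}. \]
If $0 \notin X$, we also let
\[ g_X(z) = \sum_{a \in X} \prod_{p} z_p^{\nu_p(a)} \quad \text{and} \quad \nm{X} = \|g_X\|_{L^{2s}}, \]
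where the variables $z_p$, one for each prime, are independent and uniformly distributed on the unit circle. Only finitely many of them occur. By orthogonality, $\nm{X}^{2s}$ counts the solutions of $a_1\cdots a_s = \pm a_{s+1}\cdots a_{2s}$ in $X$, and
\begin{equation}\label{orth}
E_{q/2}(X) = \na{X}^q \quad \text{and} \quad M_s(X) \leq \nm{X}^{2s}.
\end{equation}
By the triangle inequality, both $\na{X}$ and $\nm{X}$ are at most $|X|$, and both are subadditive on disjoint unions.

We start with Chang's estimate \cite{Ch}; see also \cite{PZ}.

\begin{lemma}\label{chang}
Let $X$ be a finite set of non-zero integers, let $p$ be a prime, and let $X_j = \{a \in X \ | \ \nu_p(a) = j\}$. Then
\[ \na{X} \leq q \Big( \sum_j \na{X_j}^2 \Big)^{1/2}. \]
\end{lemma}

\begin{proof}
In any solution counted by $E_{q/2}(X)$, the least value of $\nu_p$ among the $q$ variables is attained at least twice. Hence some two variables lie in the same $X_j$. Summing over $j$ and over the positions of these two variables, and applying H\"older's inequality, we get
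\[ \na{X}^q \leq \binom{q}{2} \sum_j \int_0^1 |f_{X_j}|^2 |f_X|^{q-2} \, d\alpha \leq q^2 \na{X}^{q-2} \sum_j \na{X_j}^2. \qedhere \]
\end{proof}

The multiplicative estimate depends on the following inequality. For $\theta = 0$ it would be immediate from the binomial theorem, and the point is that a small positive $\theta$ can be afforded.

\begin{lemma}\label{binom}
If $x,y > 0$ and $x+y = 1$, then
\[ \sum_{m=0}^{s} \binom{s}{m}^2 (x^m y^{s-m})^{2-2\theta} \leq 1. \]
\end{lemma}

\begin{proof}
Since $\sum_m \binom{s}{m}x^my^{s-m} = 1$, it is enough to show that
\begin{equation}\label{term}
\binom{s}{m} (x^m y^{s-m})^{1-2\theta} \leq 1 \qquad (0 \leq m \leq s).
\end{equation}
This is clear for $m \in \{0,s\}$, so by symmetry we may assume that $1 \leq m \leq s/2$. Put $u = m/s$ and $h = -u\log u-(1-u)\log(1-u)$. The product $x^my^{s-m}$ is largest at $x = u$, where it equals $e^{-sh}$. Stirling's formula states that $n! = \sqrt{2\pi n}\,(n/e)^n e^{r_n}$ with $1/(12n+1) < r_n < 1/(12n)$ for $n \geq 1$ (see \cite{Ro}), and so
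\[ \binom{s}{m} \leq \Big(\frac{s}{2\pi m(s-m)}\Big)^{1/2} e^{sh} \leq (\pi m)^{-1/2}e^{sh}. \]
Thus \eqref{term} will follow once we know that $4\theta sh \leq \log(\pi m)$. The inequality $\log t \leq t-1$, used with $t = u^{-1/2}$ and with $t = (1-u)^{-1}$, gives $h \leq 2(\sqrt{u}-u)+u \leq 2\sqrt{u}$. As $\sqrt{u}\log(1/u) \leq 2/e$, we conclude that
\[ 4\theta sh \leq \sqrt{u}\log s = \sqrt{u}\log m+\sqrt{u}\log(1/u) \leq \log m+2/e \leq \log(\pi m). \qedhere \]
\end{proof}

\begin{lemma}\label{mult}
Let $X$, $p$ and $X_j$ be as in Lemma \ref{chang}, and let $I \cup J$ be a partition of a finite set of indices containing $\nu_p(X)$. Suppose that $x,y,N > 0$ satisfy $x+y = 1$ and
\[ \sum_{i \in I} \nm{X_i} \leq x^{1-\theta}N \quad \text{and} \quad \sum_{j \in J} \nm{X_j} \leq y^{1-\theta}N. \]
Then $\nm{X} \leq N$.
\end{lemma}

\begin{proof}
Discard the indices $j$ for which $X_j$ is empty, write $w_j = \nm{X_j} > 0$ for the others, and call the two sums above $U$ and $V$. If $U$ or $V$ is zero, the triangle inequality suffices. Otherwise $g_X$ is the convex combination
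\[ g_X = \sum_{i \in I}\sum_{j \in J} \frac{w_iw_j}{UV} (G_i+H_j), \quad \text{where} \quad G_i = \frac{U}{w_i}g_{X_i} \ \text{ and } \ H_j = \frac{V}{w_j}g_{X_j}. \]
It therefore suffices to show that $\|G_i+H_j\|_{2s} \leq N$ for each $i \in I$ and $j \in J$.

Every monomial in $G_i^mH_j^{s-m}$ has degree $mi+(s-m)j$ in $z_p$. Since $i \neq j$, these functions are pairwise orthogonal for $0 \leq m \leq s$. Moreover $\|G_i\|_{2s} = U$ and $\|H_j\|_{2s} = V$. Expanding $(G_i+H_j)^s$ and applying H\"older's inequality, we find that
\begin{equation}\label{twopoint}
\|G_i+H_j\|_{2s}^{2s} = \sum_{m=0}^s \binom{s}{m}^2 \|G_i^mH_j^{s-m}\|_2^2 \leq \sum_{m=0}^s \binom{s}{m}^2 U^{2m}V^{2s-2m}.
\end{equation}
By our bounds on $U$ and $V$ and Lemma \ref{binom}, this is at most $N^{2s}$.
\end{proof}

\section{Set up for the decomposition}

The following proposition is the heart of the proof. It is essential for the induction that $\lambda$ may take any positive value.

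\begin{Proposition}\label{key}
For any finite set $A$ of non-zero integers and any $\lambda > 0$, there is a partition $A = B \cup C$ with
\[ \na{B} \leq \lambda^L (2|A|)^{1/2} \quad \text{and} \quad \nm{C} \leq \lambda^{-\theta}|A|. \]
\end{Proposition}

\begin{proof}
We use induction on $|A|$. When $|A| \leq 2$, we take $B = A$ if $\lambda \geq 1$, and $C = A$ if $\lambda < 1$.

When $|A| \geq 3$, two elements of $A$ have different absolute values, so there is a prime $p$ for which $\nu_p$ is not constant on $A$. Consider the non-empty classes $A_j = \{a \in A \ | \ \nu_p(a) = j\}$. We sort them into two groups as in Huffman's algorithm \cite{Hu}: start with each class as a group, and merge the two smallest groups for as long as there are at least three. A group created by a merger has at most $2|A|/3$ elements. Thus we end with two groups, indexed by $I$ and $J$ and containing $x|A|$ and $y|A|$ elements respectively, such that $x,y > 0$, $x+y = 1$, and
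\begin{equation}\label{groups}
\text{$|I| = 1$ or $x \leq 2/3$,} \qquad \text{and} \qquad \text{$|J| = 1$ or $y \leq 2/3$.}
\end{equation}

Apply the inductive hypothesis to each class, with parameter $\lambda x$ for the classes indexed by $I$ and with parameter $\lambda y$ for those indexed by $J$. This gives partitions $A_j = B_j \cup C_j$, and we put $B = \bigcup_j B_j$ and $C = \bigcup_j C_j$.

To bound $\nm{C}$, observe that
\[ \sum_{i \in I} \nm{C_i} \leq (\lambda x)^{-\theta} \sum_{i \in I}|A_i| = x^{1-\theta}\lambda^{-\theta}|A|, \]
and that the same holds with $J,y$ in place of $I,x$. Lemma \ref{mult} then gives $\nm{C} \leq \lambda^{-\theta}|A|$.

To bound $\na{B}$, let $B_I = \bigcup_{i \in I}B_i$, and put $c = 1$ if $|I| = 1$ and $c = q$ otherwise. We have $cx^{L-1/2} \leq 1$. This is clear if $|I| = 1$, and otherwise it follows from \eqref{groups}, since $L-1/2 \geq 3\log q$ and $(2/3)^3 < 1/e$. Using Lemma \ref{chang} when $|I| > 1$, we obtain
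\[ \na{B_I} \leq c\Big(\sum_{i \in I}\na{B_i}^2\Big)^{1/2} \leq c(\lambda x)^L(2x|A|)^{1/2} \leq x\lambda^L(2|A|)^{1/2}. \]
In the same way $\na{B \setminus B_I} \leq y\lambda^L(2|A|)^{1/2}$. Adding these two bounds closes the induction.
\end{proof}

\section{Proof of Theorem \ref{main}}

Proposition \ref{key} bounds both energies in terms of $|A|$, whereas we need bounds in terms of $|B|$ and $|C|$. We get them by choosing an extremal partition, which takes the place of the repeated removal of subsets in \cite{BW, Mu1, Mu2}.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\beta = 1/2+\epsilon \leq 1$ and $A' = A \setminus \{0\}$. Choose a partition $A' = B' \cup C$ that minimises
\[ \na{B'}+3|C|^{\beta}, \]
and let $B = A \setminus C$. Comparison with the partition $(\emptyset, A')$ shows that
\[ \na{B'} \leq 3(|A'|^\beta-|C|^\beta) \leq 3|B'|^\beta. \]
Restoring $0$, if it lies in $A$, adds at most $1$. Hence $\na{B} \leq 4|B|^\beta$, which by \eqref{orth} is the required bound for $E_{q/2}(B)$.

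We may assume that $n = |C| \geq 1$. Apply Proposition \ref{key} to $C$ with $\lambda = n^{\epsilon/(2L)}$. Since $\epsilon\theta/(2L) = \eta/(2s)$, we get a partition $C = X \cup Y$ with
\[ \na{X} \leq \sqrt{2}\,n^{\beta-\epsilon/2} \quad \text{and} \quad \nm{Y} \leq n^{1-\eta/(2s)}. \]
Comparing $(B',C)$ with $(B' \cup X, Y)$, and using the concavity of $t \mapsto t^\beta$, we see that
\[ \na{X} \geq \na{B' \cup X}-\na{B'} \geq 3(n^\beta-|Y|^\beta) \geq 3\beta n^{\beta-1}|X|. \]
As $3\beta > \sqrt{2}$ and $\theta < L$, it follows that $|X| \leq n^{1-\epsilon/2} \leq n^{1-\eta/(2s)}$. Therefore
\[ \nm{C} \leq |X|+\nm{Y} \leq 2n^{1-\eta/(2s)}, \]
and \eqref{orth} gives the required bound for $M_s(C)$.
\end{proof}

It remains to choose parameters.

\begin{proof}[Proof of Theorem \ref{old}]
Apply Theorem \ref{main} with $\epsilon = 3/10$. Then $q/2+\epsilon q = q-q/5$, and $\eta \geq k$ whenever $s \geq q^{107k}$. The value of $s$ in Theorem \ref{old} satisfies
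\[ s \geq 2^{120\cdot 2^{qk}} \geq 2^{120qk} \geq q^{107k}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{main} with $\epsilon = 1/4$ and $q = 2\lceil \log s\rceil \leq 2s$. Then $\eta \gg \log s/\log\log s$ and $\eta \leq q/4$. Since $|f_B| \leq |B|$ pointwise, we have
\[ E_s(B) \leq |B|^{2s-q}E_{q/2}(B) \leq 4^q|B|^{2s-q/4}, \]
and we may take $\eta_s = \eta$.
\end{proof}

\end{document}
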